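# A short proof of the length-deficit formula for Kac–Moody affine Weyl semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muthiah and Puskás proved that, for $x,y$ in the affine Weyl semigroup of any Kac–Moody root datum, the set $\operatorname{Inv}(x)\cap\operatorname{Inv}(y^{-1})$ is finite and $\ell(x)+\ell(y)-\ell(xy)$ is twice its size. We prove both assertions in one page, directly from the definition of $\ell$. The same calculation gives the reflection formula of Muthiah and Orr, which was an input to the original proof. We also give a short proof of the Muthiah–Puskás theorem on supports of products in Hecke algebras.

## 1. The theorem

Fix a Kac–Moody root datum, not necessarily symmetrizable. Write $\Delta=\Delta^+\sqcup-\Delta^+$ for the real roots, $\alpha_i$ for the simple roots, $W=\langle s_i\rangle$ for the Weyl group and $P$ for the coweight lattice. The Tits cone $\mathcal T\subseteq P$ is the set of $W$-translates of dominant coweights. Fix a rational weight $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$, so that $s_i\rho=\rho-\alpha_i$.

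We need two textbook facts [K, Lemma 3.7 and Proposition 3.12].

* **(F1)** The reflection $s_i$ negates $\alpha_i$ and permutes $\Delta^+\setminus\{\alpha_i\}$. Hence each $w\in W$ changes the sign of only finitely many roots.
* **(F2)** The set $\mathcal T$ is closed under addition. If $\mu\in\mathcal T$, then $\langle\beta,\mu\rangle\ge0$ for all but finitely many $\beta\in\Delta^+$.

For a statement $S$, let $[S]$ be $1$ if $S$ holds and $0$ otherwise. The *affine roots* are the elements $\beta+n\pi$ of $\mathbb Z\Delta\oplus\mathbb Z\pi$ with $\beta\in\Delta$ and $n\in\mathbb Z$. Such a root is *positive* if $n\ge[\beta<0]$, and *negative* otherwise. For each affine root $a$, exactly one of $\pm a$ is positive.

The group $W_P=P\rtimes W$ acts on the affine roots by
$$\pi^\mu w(\beta+n\pi)=w\beta+\bigl(n+\langle w\beta,\mu\rangle\bigr)\pi .$$
For $g\in W_P$, put $\operatorname{Inv}(g)=\{a>0: ga<0\}$. This set is in general infinite.

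On the semigroup $W_{\mathcal T}=\mathcal T\rtimes W$, the *length* is defined as follows [MO, (19)], [MP, §2.4]:
$$\ell(\pi^\mu w)=2\langle\rho,\mu\rangle+\sum_{\beta\in\Delta^+}
\begin{cases}
-2\langle\beta,\mu\rangle & \text{if }\langle\beta,\mu\rangle<0,\ w^{-1}\beta>0,\\
-2\langle\beta,\mu\rangle-1 & \text{if }\langle\beta,\mu\rangle<0,\ w^{-1}\beta<0,\\
1 & \text{if }\langle\beta,\mu\rangle\ge0,\ w^{-1}\beta<0,\\
0 & \text{if }\langle\beta,\mu\rangle\ge0,\ w^{-1}\beta>0.
\end{cases}\tag{1}$$
By (F1) and (F2), only finitely many terms are nonzero.

**Theorem A** (Muthiah–Puskás [MP, Theorems 5.1 and 5.4]). *For all $x,y\in W_{\mathcal T}$, the set $\operatorname{Inv}(x)\cap\operatorname{Inv}(y^{-1})$ is finite, and*
$$\ell(x)+\ell(y)=\ell(xy)+2\,\bigl|\operatorname{Inv}(x)\cap\operatorname{Inv}(y^{-1})\bigr|.$$

The statement in the introduction of [MP] omits the factor $2$. This is a misprint, as $x=y=s_i$ shows.

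## 2. Previous work and what is new

For Coxeter groups the identity is classical, because the length is the number of inversions. In $W_{\mathcal T}$, inversion sets can be infinite and lengths can be negative.

The only earlier proof of Theorem A that I know is the one in [MP, §5]. It has five stages:

1. a separate proof of finiteness;
2. a base case, in which the two translation parts lie in a common chamber;
3. an induction over simple reflections, whose step consists of eight identities;
4. a reduction of these identities to one by symmetry;
5. an analysis of a composite of four maps between infinite sets, from which an infinite invariant subset is cancelled.

That proof also relies on the reflection formula of Muthiah and Orr [MO, Theorem 3.4], on their finiteness theorem, and on their bijection between inversion sets.

**What is new** is the proof in §3, which replaces all five stages and uses none of these theorems of [MO]. We write the length as a sum, over root directions, of the number of inversions in that direction minus a linear term. This expression has the same value for every positive system $u\Delta^+$. With the right positive system for $y$, the linear terms in $\ell(x)+\ell(y)-\ell(xy)$ cancel root by root, and the formula and the finiteness follow together.

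Several ingredients are known. Counting inversions one direction at a time goes back to Iwahori and Matsumoto [IM]. For $W_{\mathcal T}$, the count (2) below appears in [MO, §5.1]. Up to conventions, it is the absolute value of Schremmer's length functional [S], which Dean [D] uses for $W_{\mathcal T}$. Both of these authors also vary the positive system.

Muthiah and Orr compare such counts with $\ell$ by using the formula for $\rho-w\rho$ and restricting to a finite set of directions that is stable under one reflection. This restriction does not extend to general products: in type $\widehat{SL}_2$, no nonempty finite set of directions is stable under $s_0s_1$. Subtracting the linear term removes the need for such sets.

Sections 4 and 5 are not needed for Theorem A. Section 4 derives the Muthiah–Orr formula from the same two lemmas. Section 5 shortens the proof of the support theorem of [MP]. The third result of [MP], on characters, already has a proof of a few lines and is not revisited. We make no claim about the conjectures of [MP].

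## 3. Proof of Theorem A

For a set $A$ of affine roots and $\beta\in\Delta$, let $A_\beta$ be the set of elements of $A$ of the form $\pm\beta+n\pi$. For $g=\pi^\mu w\in W_P$, put
$$m_g(\beta)=|\operatorname{Inv}(g^{-1})_\beta|,\qquad\text{so that}\qquad m_g(-\beta)=m_g(\beta).$$

Since exactly one of $\pm a$ is positive, $m_g(\beta)$ is the number of $a\in\beta+\mathbb Z\pi$ such that $a$ and $g^{-1}a$ have opposite signs. The root $\beta+n\pi$ is positive exactly when $n\ge[\beta<0]$. Its image under $g^{-1}$ is $w^{-1}\beta+(n-\langle\beta,\mu\rangle)\pi$, which is positive exactly when $n\ge\langle\beta,\mu\rangle+[w^{-1}\beta<0]$. Therefore
$$m_g(\beta)=\bigl|\langle\beta,\mu\rangle+[w^{-1}\beta<0]-[\beta<0]\bigr|<\infty. \tag{2}$$

**Lemma 1.** *Let $x=\pi^\lambda v$ and $y$ be elements of $W_P$, and let $\mathcal N=\operatorname{Inv}(x)\cap\operatorname{Inv}(y^{-1})$. For every $\beta\in\Delta$,*
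$$m_x(\beta)+m_y(v^{-1}\beta)-m_{xy}(\beta)=2\,|\mathcal N_{v^{-1}\beta}|.$$

*Proof.* Consider the triples $(a,\ x^{-1}a,\ y^{-1}x^{-1}a)$ with $a\in\beta+\mathbb Z\pi$. The middle entry runs once through $v^{-1}\beta+\mathbb Z\pi$. So the three numbers on the left count the triples whose signs differ in positions $(1,2)$, $(2,3)$ and $(1,3)$, respectively.

A triple therefore contributes $2$ to the left side if its signs are $(-,+,-)$ or $(+,-,+)$, and $0$ otherwise. These two patterns say that $x^{-1}a\in\mathcal N$ and that $-x^{-1}a\in\mathcal N$, respectively. ∎

**Lemma 2.** *Let $g=\pi^\mu w\in W_{\mathcal T}$. For every $u\in W$,*
$$\ell(g)=2\langle u\rho,\mu\rangle+\sum_{\beta\in u\Delta^+}\bigl(m_g(\beta)-\langle\beta,\mu\rangle\bigr),$$
*and only finitely many terms of the sum are nonzero.*

*Proof.* In each of its four cases, the summand in (1) equals
$$\bigl|\langle\beta,\mu\rangle+[w^{-1}\beta<0]\bigr|-\langle\beta,\mu\rangle .$$
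By (2), the lemma for $u=1$ is thus the definition of $\ell$.

Now replace any $u$ by $us_i$, and put $\gamma=u\alpha_i$. By (F1), the only change in $u\Delta^+$ is that $\gamma$ becomes $-\gamma$. Since $m_g(-\gamma)=m_g(\gamma)$, one term of the sum increases by $2\langle\gamma,\mu\rangle$ and the others are unchanged. Since $us_i\rho=u\rho-\gamma$, the term $2\langle u\rho,\mu\rangle$ decreases by the same amount. The $s_i$ generate $W$, so the lemma follows. ∎

*Proof of Theorem A.* Write $x=\pi^\lambda v$ and $y=\pi^\mu w$, so that $xy=\pi^{\lambda+v\mu}vw$. Apply Lemma 2 to $x$ and $xy$ with $u=1$, and to $y$ with $u=v^{-1}$:
$$\begin{aligned}
\ell(x)&=2\langle\rho,\lambda\rangle+\sum_{\beta\in\Delta^+}\bigl(m_x(\beta)-\langle\beta,\lambda\rangle\bigr),\\
\ell(y)&=2\langle\rho,v\mu\rangle+\sum_{\beta\in\Delta^+}\bigl(m_y(v^{-1}\beta)-\langle\beta,v\mu\rangle\bigr),\\
\ell(xy)&=2\langle\rho,\lambda+v\mu\rangle+\sum_{\beta\in\Delta^+}\bigl(m_{xy}(\beta)-\langle\beta,\lambda+v\mu\rangle\bigr).
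\end{aligned}$$
Each sum has finitely many nonzero terms, so we may combine them term by term. The pairings cancel, and Lemma 1 gives
$$\ell(x)+\ell(y)-\ell(xy)=2\sum_{\beta\in\Delta^+}|\mathcal N_{v^{-1}\beta}|.$$
Here every term is finite and only finitely many are nonzero. The sets $\mathcal N_{v^{-1}\beta}$ partition $\mathcal N$, because $v^{-1}\Delta^+$ contains exactly one root from each pair $\pm\gamma$. Hence $\mathcal N$ is finite and the right side equals $2|\mathcal N|$. ∎

## 4. The Muthiah–Orr formula

The reflection in an affine root $b=\gamma+n\pi$ is $s=\pi^{n\gamma^\vee}s_\gamma\in W_P$. It sends $a\in\beta+\mathbb Z\pi$ to $a-\langle\beta,\gamma^\vee\rangle b$. In general $s\notin W_{\mathcal T}$, so Theorem A does not apply to a pair $(x,s)$. The two lemmas still suffice.

**Theorem B** (Muthiah–Orr [MO, Theorem 3.4]). *Suppose that $x,xs\in W_{\mathcal T}$, $b>0$ and $xb>0$. Then the set*
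$$E=\{a\in\operatorname{Inv}(s): xa>0\text{ and }x(-sa)>0\}$$
*is finite, and $\ell(xs)-\ell(x)=|E|$.*

*Proof.* Write $x=\pi^\lambda v$, so that $xs=\pi^{\lambda+nv\gamma^\vee}vs_\gamma$. Let $\operatorname{sgn}(a)=\pm1$ denote the sign of an affine root. Lemma 1 with $y=s$ gives
$$f(\beta):=m_{xs}(v\beta)-m_x(v\beta)=\sum_{a\in\operatorname{Inv}(s)_\beta}\operatorname{sgn}(xa).$$
Lemma 2, applied to $xs$ and $x$ with $vu$ in place of $u$, gives
$$\ell(xs)-\ell(x)=2n\langle\rho,u^{-1}\gamma^\vee\rangle+\sum_{\beta\in\Delta^+}\bigl(f(u\beta)-n\langle\beta,u^{-1}\gamma^\vee\rangle\bigr).$$

Add the cases $u=1$ and $u=s_\gamma$. The pairings cancel, since $s_\gamma\gamma^\vee=-\gamma^\vee$. The map $a\mapsto a':=-sa$ is a bijection from $\operatorname{Inv}(s)_\beta$ to $\operatorname{Inv}(s)_{s_\gamma\beta}$. Hence
$$2\bigl(\ell(xs)-\ell(x)\bigr)=\sum_{\beta\in\Delta^+}\ \sum_{a\in\operatorname{Inv}(s)_\beta}\bigl(\operatorname{sgn}(xa)+\operatorname{sgn}(xa')\bigr),$$
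and only finitely many inner sums are nonzero.

An affine root $\beta+k\pi$ is positive exactly when $(k,\operatorname{ht}\beta)$ is lexicographically positive, and this pair depends additively on the root. For $a\in\operatorname{Inv}(s)$ we have $a+a'=cb$ for some integer $c$, and $c>0$ because $a,a',b$ are all positive. Since $xa+xa'=c\,xb$ and $xb>0$, the roots $xa$ and $xa'$ cannot both be negative. Each inner sum therefore equals $2|E_\beta|$, which proves both assertions. ∎

## 5. The support theorem

The Hecke algebra of the Coxeter group $W$ has $\mathbb Z[q]$-basis $\{T_w\}_{w\in W}$. For a simple reflection $t$,
$$T_uT_t=\begin{cases}T_{ut}&\text{if }ut>u,\\ qT_{ut}+(q-1)T_u&\text{if }ut<u.\end{cases}\tag{3}$$

We use two standard facts about $W$ [BB, Chapters 1 and 4].

* For $\gamma\in\Delta^+$, we have $us_\gamma>u$ in the Bruhat order exactly when $u\gamma>0$.
* Let $y=t_1\cdots t_n$ be reduced, and let $\eta_j$ be the simple root of $t_j$. Then the roots $\beta_j=t_1\cdots t_{j-1}\eta_j$ list $\operatorname{Inv}(y^{-1})$ without repetition.

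**Theorem C** (Muthiah–Puskás [MP, Theorem 4.4]). *Let $x,y\in W$, $\mathcal N=\operatorname{Inv}(x)\cap\operatorname{Inv}(y^{-1})$ and $N=|\mathcal N|$. Write $T_xT_y=\sum_z c^zT_z$ with $c^z\in\mathbb Z[q]$.*

1. *If $c^z\neq0$, then $z\ge xy$.*
2. *We have $c^{xy}=q^N$, and $c^{xs_\beta y}\ne0$ for all $\beta\in\mathcal N$. In particular, at least $N+1$ coefficients are nonzero.*
3. *At most $2^N$ coefficients are nonzero.*
4. *A nonzero $c^z$ has degree at most $N$ and positive leading coefficient. Its lowest term has degree at least $\ell(xy)+N-\ell(z)$ and sign $(-1)^{\ell(z)-\ell(xy)}$.*

The proof in [MP] carries all these assertions through a simultaneous induction. We instead read them off from the familiar expansion over subexpressions, in the style of Deodhar [De].

*Proof.* Fix a reduced word $y=t_1\cdots t_n$ and expand $T_xT_{t_1}\cdots T_{t_n}$ by (3). The terms are indexed by walks $x=u_0,u_1,\dots,u_n$ of the following kind. If $u_{j-1}t_j>u_{j-1}$, the walk must *ascend* to $u_j=u_{j-1}t_j$. Otherwise it may either *descend* to $u_j=u_{j-1}t_j$ or *pause* at $u_j=u_{j-1}$. A walk with $d$ descents and $p$ pauses contributes $q^d(q-1)^pT_{u_n}$. These coefficients are monic, so $c^z\ne0$ exactly when some walk ends at $z$, and its leading coefficient is then positive.

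Take a walk ending at $z$. Put $y_j=t_{j+1}\cdots t_n$ and $z_j=u_jy_j$, so that $z_0=xy$ and $z_n=z$. An ascent or descent has $z_j=z_{j-1}$. A pause has $z_j=z_{j-1}s_\gamma$, where $\gamma=y_j^{-1}\eta_j>0$ and $z_{j-1}\gamma=-u_{j-1}\eta_j>0$. Thus a pause has $z_j>z_{j-1}$.

This proves part 1 and shows that $p\le e$, where $e=\ell(z)-\ell(xy)$. Counting steps gives $\ell(z)=\ell(x)+\ell(y)-2d-p$. By Theorem A for $x,y\in W$, this says $2d+p+e=2N$. Consequently
$$d+p\le N,\qquad d\ge N-e,\qquad p\equiv e\pmod 2. \tag{4}$$

Part 4 follows from (4), since $q^d(q-1)^p$ has degree $d+p$ and lowest term $(-1)^eq^d$, whose sign depends only on $z$. By (4), every walk makes at most $N$ binary choices. So there are at most $2^N$ walks, which proves part 3.

Exactly one walk has no pause, and it is the only walk ending at $xy$. It descends at step $j$ exactly when $x\beta_j<0$, that is, when $\beta_j\in\mathcal N$. Hence $c^{xy}=q^N$. For each such $j$, there is a walk that pauses at step $j$ and nowhere else. It ends at $xt_1\cdots t_{j-1}t_{j+1}\cdots t_n=xs_{\beta_j}y$. This proves part 2. ∎
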